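\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,fullpage,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fpt}{\mathbb{F}_p^{\times}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\KL}{\mathcal{K}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\pig}{\pi_1^{\mathrm{g}}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator*{\res}{res}

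\begin{document}

\title[A short proof of the Gaussian law in progressions]{A short proof
of the Gaussian law for the divisor function and Hecke eigenvalues in
arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11F30, 11L05, 11T23, 60F05}
\keywords{Divisor function, Hecke eigenvalues, central limit theorem,
Kloosterman sums}

\begin{abstract}
We give a short proof of the central limit theorem of Fouvry, Ganguly,
Kowalski and Michel for the divisor function and Hecke eigenvalues in
residue classes modulo a prime, and of their formulas for the moments
and mixed moments in the full range. Katz's monodromy theorem and the
Goursat--Kolchin--Ribet criterion are replaced by an argument with one
nilpotent matrix. No Bessel functions are needed.
\end{abstract}

\maketitle

\section{Introduction}

The error term for the divisor function in a residue class modulo $p$
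is expected to behave like a sum of independent random variables. Its
variance was studied by Blomer~\cite{Bl} and by Lau and
Zhao~\cite{LZ}, among others. Fouvry, Ganguly, Kowalski and
Michel~\cite{FGKM} found its limiting distribution for sums of length
slightly less than $p^2$. The purpose of this note is to prove their
results more simply.

Fix a smooth function $w:\Rr\to\Rr$, not identically zero and compactly
supported in $]0,+\infty[$. Write $\|w\|$ for its $L^2$-norm and
$\gamma_0$ for Euler's constant. For $p$ prime and $a\in\Fpt$, put
\begin{gather*}
M_d(X,p)=\frac1p\sum_{n\geq1}d(n)w\Bigl(\frac nX\Bigr)
-\frac1{p^2}\int_0^\infty(\log x+2\gamma_0-2\log p)
w\Bigl(\frac xX\Bigr)dx,\\
E_d(X,p,a)=\Bigl(\frac pX\Bigr)^{1/2}
\Bigl(\sum_{n\equiv a\bmod p}d(n)w\Bigl(\frac nX\Bigr)-M_d(X,p)\Bigr).
\end{gather*}

\begin{theorem}[Central limit theorem]\label{th-clt}
Suppose that $\Phi\geq1$, that $\Phi(x)\to+\infty$ as $x\to+\infty$,
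and that $\Phi(x)\ll_\eps x^\eps$ for all $\eps>0$. Take
$X=p^2/\Phi(p)$ and let $a$ be uniformly distributed on $\Fpt$. As
$p\to+\infty$, the law of
$$
\frac{E_d(X,p,a)}{\|w\|\sqrt{\pi^{-2}(\log\Phi(p))^3}}
$$
tends to the standard Gaussian law.
\end{theorem}

This follows from a formula for the moments, which also holds for cusp
forms. Let $f(z)=\sum\rho_f(n)n^{(k-1)/2}e(nz)$ be a holomorphic
cuspidal Hecke eigenform of weight $k$ and level $1$, with
$\rho_f(1)=1$. Define $M_f$ and $E_f$ as above, with $\rho_f$ in place
of $d$ and without the integral. The symbol $\star$ stands for $d$ or
$f$, and $\tau(n)$ for $d(n)$ or $\rho_f(n)$ accordingly. We set
$$
Y=\frac{p^2}{X},\qquad
c_f=\frac{(4\pi)^k}{\Gamma(k)}\cdot\frac3\pi
\int_{\SL_2(\mathbb Z)\backslash\mathbb H}y^k|f(z)|^2\frac{dx\,dy}{y^2},
$$
and we denote by $m_\kappa$ the $\kappa$-th moment of a standard
Gaussian.

\begin{theorem}\label{th-mom}
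Let $\kappa\geq1$ be an integer and let $\delta,\eps>0$. For $p$ prime
and
\begin{equation}\label{range}
2\leq X^{1/2}\leq p<X^{1-\delta},
\end{equation}
we have
$$
\frac1p\sum_{a\in\Fpt}E_\star(X,p,a)^\kappa
=m_\kappa\,c_{\star,w}^{\kappa/2}
+O\bigl(p^{-1/2+\eps}Y^{\kappa/2}+Y^{-1/2+\eps}\bigr).
$$
Here $c_{f,w}=c_f\|w\|^2$ and $c_{d,w}=P_w(\log Y)$, where $P_w$ is a
real cubic polynomial depending only on $w$, with leading coefficient
$\pi^{-2}\|w\|^2$.
\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.2 of the arXiv version of~\cite{FGKM},
with two slips corrected. That version has $2\pi^{-2}$ for $\pi^{-2}$,
because the two signs of the dual variable are counted both in a
Dirichlet series and in an integral. Our constant agrees with the
formula of Kowalski and Ricotta~\cite{KR} for $d_N$, evaluated at
$N=2$. Also, the last error term is printed there as
$(X/p^2)^{1/2+\eps}$, while the exponent proved and used is $1/2-\eps$.
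\end{remark}

\begin{corollary}\label{cor-clt}
For $X$ and $a$ as in Theorem~\ref{th-clt}, the law of
$E_\star(X,p,a)/\sqrt{c_{\star,w}}$ tends to the standard Gaussian law.
\end{corollary}

The same argument gives the joint law at $a$ and $\gamma\cdot a$, where
$\gamma$ is a fixed integral $2\times2$ matrix with $\det\gamma\neq0$,
acting by fractional linear transformations. If $\gamma$ is not
diagonal, put $r_\gamma=0$. Otherwise write
$\gamma\cdot a=\gamma_1a/\gamma_2$ with coprime integers
$\gamma_1\geq1$ and $\gamma_2$, and put
$$
r_\gamma=\frac1{\|w\|^2}\int_\Rr w(\gamma_1t)w(\gamma_2t)\,dt
\prod_{q^\alpha\|\gamma_1\gamma_2}
\Bigl(\tau(q^\alpha)-\frac{\tau(q)\tau(q^{\alpha-1})}{q+1}\Bigr).
$$

\begin{theorem}\label{th-mixed}
Let $\kappa,\lambda\geq0$ be integers. If $p\nmid\det\gamma$ and
\eqref{range} holds, then
\begin{multline*}
\frac1p\sum_{\substack{a\in\Fpt\\ \gamma\cdot a\neq0,\infty}}
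E_\star(X,p,a)^\kappa E_\star(X,p,\gamma\cdot a)^\lambda
=\sum_{\nu=0}^{\min(\kappa,\lambda)}\nu!\binom\kappa\nu\binom\lambda\nu
m_{\kappa-\nu}m_{\lambda-\nu}\,
c_{\star,w}^{\frac{\kappa+\lambda}2-\nu}\,\tilde c^{\,\nu}\\
+O\bigl(p^{-1/2+\eps}Y^{(\kappa+\lambda)/2}+Y^{-1/2+\eps}\bigr).
\end{multline*}
Here $\tilde c=0$ if $\gamma$ is not diagonal. If $\gamma$ is diagonal,
then $\tilde c=r_\gamma c_{f,w}$ for $\star=f$, while for $\star=d$ it
is a polynomial in $\log Y$ of degree at most $3$ with cubic coefficient
$r_\gamma\pi^{-2}\|w\|^2$.

Consequently, for $X$ as in Theorem~\ref{th-clt}, the vector
$(E_\star(X,p,a),E_\star(X,p,\gamma\cdot a))/\sqrt{c_{\star,w}}$ tends in
law to a centered Gaussian vector with variances $1$ and covariance
$r_\gamma$.
\end{theorem}

\subsection{Sketch of the proof}

We keep the plan of~\cite{FGKM}. The error term is essentially a linear
combination of about $Y$ Kloosterman sums $K(an)$, and one must show
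that these behave independently as $a$ varies. By the Riemann
Hypothesis over finite fields, this amounts to finding the invariant
linear forms on a tensor product of Kloosterman sheaves.

This is the main difficulty. In~\cite{FGKM} it is resolved by combining
Katz's theorem that the monodromy group of one Kloosterman sheaf is
$\SL_2$~\cite{Ka88}, Michel's lemma that no dilate of this sheaf is a
twist of another~\cite{Mi}, and the Goursat--Kolchin--Ribet
criterion~\cite{Ka90}. This method is developed further
in~\cite{FKM,KR}, and the version with a sharp cut-off due to Lester and
Yesha~\cite{LY} is deduced from~\cite{FGKM}. A recent proof of the
independence of the dilates~\cite[Lemma A.2]{Eb} goes through Deligne's
semisimplicity theorem and the structure of reductive groups.

We use none of these results. An invariant form is killed by the
logarithm of the unipotent monodromy at $0$, which is a sum of nilpotent
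$2\times2$ matrices, one for each $n$. The wild inertia group at
$\infty$ acts on the off-diagonal entries of these matrices through
pairwise distinct characters. Hence each off-diagonal entry kills the
form separately, and the form is invariant under all elementary
matrices. This is Lemma~\ref{key}.

Two standard devices shorten the rest. First, we dualize with Dirichlet
characters, as Nguyen~\cite{Ng} does for the variance, and define the
dual weight by its Mellin transform, as in~\cite{KR}. Its decay and its
$L^2$-norm, obtained in~\cite{FGKM} from Bessel identities and the
Kirillov model, are then immediate. Second, we compare the Kloosterman
sums with independent Gaussian variables, which gives all moments and
mixed moments at once.

The proof is not elementary. Like the original one, it relies on
Deligne's theorems and on the local description of a single Kloosterman
sheaf. These inputs are stated in Section~\ref{sec-prelim}.

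\subsection{Notations}

We write $e(z)=e^{2i\pi z}$ and
$\hat\varphi(s)=\int_0^\infty\varphi(y)y^{s-1}dy$, and $q$ denotes a
prime. We put
$$
K(a)=\frac1{\sqrt p}\sum_{\substack{x,y\in\Fp\\ xy=a}}
e\Bigl(\frac{x+y}p\Bigr)\quad(a\in\Fpt),\qquad K(0)=K(\infty)=0 .
$$
Implied constants may depend on
$\star,w,\delta,\eps,\kappa,\lambda,\gamma$, and $\eps>0$ may change
from line to line. We assume \eqref{range} throughout, so that
$1\leq Y\leq p^{1-\delta}$. The moment formulas are trivial for bounded
$p$, so we also assume that $p$ is large.

\section{Preliminaries}\label{sec-prelim}

\subsection{The dual sum}

We use the following classical facts.

(A) The function $\tau$ is real and multiplicative, it satisfies
$|\tau(n)|\leq d(n)$~\cite{De74}, and
$\tau(q^{i+j})=\tau(q^i)\tau(q^j)-\tau(q^{i-1})\tau(q^{j-1})$ for
$i,j\geq1$.

(B) The series $F(s)=\sum_{n\geq1}\tau(n)^2n^{-s}$ continues
meromorphically to $\Re s>1/2$, with polynomial growth in vertical
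strips and no pole except $s=1$. For $\star=d$ it equals
$\zeta(s)^4/\zeta(2s)$. For $\star=f$ the pole is simple with residue
$c_f$ (Rankin--Selberg; see~\cite[Ch.~13]{Iw}).

(C) Let $\chi$ be a non-principal character modulo $p$, with Gauss sum
$g(\chi)$ and $\chi(-1)=(-1)^j$, $j\in\{0,1\}$. Then
$L_\star(s,\chi)=\sum\tau(n)\chi(n)n^{-s}$ is entire, of polynomial
growth in vertical strips, and
$$
L_\star(1-s,\chi)=g(\chi)^2p^{2s-2}\,\Omega_j(s)\,L_\star(s,\bar\chi)
$$
(see~\cite[Th.~4.15]{IK} and~\cite[Th.~7.6]{Iw}), where, for $\star=d$
and $\star=f$ respectively,
$$
\Omega_j(s)=(-1)^j\pi^{1-2s}
\frac{\Gamma(\frac{s+j}2)^2}{\Gamma(\frac{1-s+j}2)^2},\qquad
\Omega_j(s)=i^k(2\pi)^{1-2s}
\frac{\Gamma(s+\frac{k-1}2)}{\Gamma(1-s+\frac{k-1}2)}.
$$

Each $\Omega_j$ is holomorphic for $\Re s>0$, of polynomial growth in
vertical strips, and real on the real axis. Since $\hat w$ is entire and
decays rapidly in vertical strips, the functions
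$$
W_j(y)=\frac1{2i\pi}\int_{(A)}\hat w(1-s)\,\Omega_j(s)\,y^{-s}ds
\qquad(y>0)
$$
are real, independent of $A>0$, and satisfy
\begin{equation}\label{decay}
y^mW_j^{(m)}(y)\ll_{A,m}y^{-A}\qquad\text{for all }A>0,\ m\geq0.
\end{equation}
On the line $\Re s=1/2$ we have $|\Omega_j|=1$, hence
$|\hat W_j|=|\hat w|$. Plancherel's formula therefore gives
\begin{equation}\label{planch}
\int_0^\infty W_j(uy)W_j(u'y)\,dy=\int_0^\infty w(uy)w(u'y)\,dy
\qquad(u,u'>0).
\end{equation}

Put $N=p^{1-\delta/2}$ and
$$
b_{\pm n}=\frac{\tau(n)}{2\sqrt Y}
\Bigl(W_0\Bigl(\frac nY\Bigr)\pm W_1\Bigl(\frac nY\Bigr)\Bigr)
\qquad(n\geq1).
$$
Apply \eqref{decay}, first with $A=(1+\eps)/\mu$ and then with $A$
large. As $N/Y\geq p^{\delta/2}$, we get
\begin{equation}\label{size}
\sum_{n\neq0}|b_n|^\mu\ll_\mu Y^{1-\mu/2+\eps}\quad(\mu\geq1),\qquad
\sum_{|n|>N}|b_n|\ll p^{-2}.
\end{equation}

\begin{proposition}\label{dual}
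For $a\in\Fpt$ we have
\begin{equation}\label{eq-dual}
E_\star(X,p,a)=\sum_{0<|n|\leq N}b_nK(an)+O(p^{-1/2+\eps}).
\end{equation}
Moreover, with $c_{\star,w}$ as in Theorem~\ref{th-mom},
\begin{equation}\label{eq-var}
v:=\sum_{0<|n|\leq N}b_n^2=c_{\star,w}+O(Y^{-1/2+\eps}).
\end{equation}
\end{proposition}

\begin{proof}
Detect the congruence $n\equiv a$ with Dirichlet characters. By trivial
estimates, the principal character $\chi_0$ contributes
$$
\frac1{p-1}\sum_{p\nmid n}\tau(n)w\Bigl(\frac nX\Bigr)
=M_\star(X,p)+O(X^{1+\eps}p^{-2}).
$$
For $\chi\neq\chi_0$, Mellin inversion and (C) give
\begin{align*}
\sum_{n\geq1}\tau(n)\chi(n)w\Bigl(\frac nX\Bigr)
&=\frac1{2i\pi}\int_{(2)}\hat w(1-s)X^{1-s}L_\star(1-s,\chi)\,ds\\
&=\frac{g(\chi)^2}Y\sum_{n\geq1}\tau(n)\bar\chi(n)W_j\Bigl(\frac nY\Bigr)
=\frac{g(\chi)^2}{\sqrt Y}\sum_{n\neq0}b_n\bar\chi(n).
\end{align*}
Since $p/X=Y/p$ and $X\leq p^2$, it follows that
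$$
E_\star(X,p,a)=\frac1{\sqrt p}\sum_{n\neq0}b_n
\Bigl(\frac1{p-1}\sum_{\chi\neq\chi_0}g(\chi)^2\bar\chi(an)\Bigr)
+O(p^{-1/2+\eps}).
$$
The expression in parentheses is at most $p$ in modulus, and by
orthogonality it equals $\sqrt p\,K(an)-1/(p-1)$ when $p\nmid n$.
With \eqref{size}, this proves \eqref{eq-dual}.

Next let $\varphi=(W_0^2+W_1^2)/2$. By \eqref{decay}, $\hat\varphi$ is
holomorphic for $\Re s>0$ and decays rapidly in vertical strips. Moving
the contour to $\Re s=1/2+\eps$, we find
\begin{equation}\label{contour}
\begin{split}
\sum_{n\neq0}b_n^2
=\frac1Y\sum_{n\geq1}\tau(n)^2\varphi\Bigl(\frac nY\Bigr)
&=\frac1{2i\pi}\int_{(2)}F(s)\hat\varphi(s)Y^{s-1}ds\\
&=\res_{s=1}F(s)\hat\varphi(s)Y^{s-1}+O(Y^{-1/2+\eps}).
\end{split}
\end{equation}
By \eqref{planch}, $\hat\varphi(1)=\|w\|^2$. So the residue is
$c_f\|w\|^2$ for $\star=f$. For $\star=d$ it is a real cubic polynomial
in $\log Y$ with leading coefficient
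$\|w\|^2/(3!\,\zeta(2))=\pi^{-2}\|w\|^2$. The terms $|n|>N$ are
negligible by \eqref{size}.
\end{proof}

\subsection{Sums over finite fields}

Fix a prime $\ell\neq p$ and identify $\bar{\mathbb Q}_\ell$ with
$\mathbb C$. Let $U$ be the complement of $m\geq1$ rational points in
$\mathbb P^1_{\Fp}$. We view a lisse $\ell$-adic sheaf on $U$ as a
representation $T$ of $\pi_1(U)$. We write $\pig$ for the geometric
fundamental group and $T_{\pig}$ for the space of coinvariants. If $T$
is pure of weight $0$ and all its breaks are at most $1$, the Riemann
Hypothesis gives
\begin{equation}\label{RH}
\Bigl|\sum_{a\in U(\Fp)}\tr(\Fr_a\mid T)-p\,\tr(\Fr\mid T_{\pig})\Bigr|
\leq2m\,(\dim T)\sqrt p .
\end{equation}
This is the usual combination of~\cite[Th.~3.3.1]{De80} with the trace
formula and the Euler--Poincar\'e formula; see~\cite[Ch.~2--3]{Ka88}.

Deligne~\cite[Th.~7.8]{De77} (see also~\cite[Th.~4.1.1]{Ka88})
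constructed a lisse sheaf of rank $2$ on $\mathbb G_m$ whose traces are
$-\sqrt p\,K(a)$. Let $\KL$ be its twist by $(-\sqrt p)^{-\deg}$. It has
the following properties.

\smallskip
(K1) $\KL$ is pure of weight $0$, its determinant is trivial, and
$\tr(\Fr_a\mid\KL)=K(a)$ for $a\in\Fpt$. In particular $|K(a)|\leq2$.

(K2) The inertia group $I_0$ acts tamely, by unipotent matrices which
are not all trivial.

(K3) The inertia group $I_\infty$ acts through a finite group, with
break $1/2$. In a suitable basis, the wild inertia group $P_\infty$ acts
by $\mathrm{diag}(\theta_1,\theta_{-1})$, and some element of $I_\infty$
acts by an antidiagonal matrix.
\smallskip

Here $\theta_u$, for $u\in\bar{\mathbb F}_p$, is the character of
$P_\infty$ defined by the Artin--Schreier equation $z^p-z=2u\sqrt x$.
Thus $\theta_u\theta_{u'}=\theta_{u+u'}$, and $\theta_u\neq1$ for
$u\neq0$. Property (K3) is the stationary phase description of $\KL$ at
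infinity: it is induced, along $x=t^2$, from the product of
$\mathcal L_\psi(2t)$ and the quadratic Kummer character.
See~\cite[10.4.5]{Ka88} and~\cite[Th.~2.1]{FW}.

\section{Proof of Theorem~\ref{th-mom}}

\subsection{The invariant forms}

Let $\bsig=(\sigma_1,\dots,\sigma_\kappa)$ be a tuple in $\PGL_2(\Fp)$.
Let $\Sigma$ be the set of its entries, and $\mu_\sigma$ the
multiplicity of $\sigma\in\Sigma$. Remove from $\mathbb P^1$ the points
$\sigma^{-1}(0)$ and $\sigma^{-1}(\infty)$, for $\sigma\in\Sigma$, to
obtain $U$. Let $V_\sigma$ be the two-dimensional representation of
$\pi_1(U)$ given by $\sigma^*\KL$. By (K1), $\pi_1(U)$ acts on
$$
T=V_{\sigma_1}\otimes\dots\otimes V_{\sigma_\kappa}
\qquad\text{through the group}\qquad
H=\prod_{\sigma\in\Sigma}\SL(V_\sigma).
$$
Theorem~\ref{th-mom} needs only the homotheties $h_n:x\mapsto nx$, but
the general case is no harder.

\begin{lemma}\label{key}
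Every linear form $\Lambda$ on $T$ which is invariant under $\pig$ is
invariant under $H$.
\end{lemma}

\begin{proof}
For $\xi=(\xi_\sigma)$ in $R=\bigoplus_{\sigma\in\Sigma}\End(V_\sigma)$,
put
$$
\xi_T=\sum_{i=1}^\kappa
1\otimes\dots\otimes\xi_{\sigma_i}\otimes\dots\otimes1\in\End(T),
\qquad\text{and let}\qquad
\mathfrak a=\{\xi\in R:\ \Lambda\circ\xi_T=0\}.
$$
Since $\Lambda$ is invariant, the vector space $\mathfrak a$ is stable
under conjugation by $\pig$. If $\xi$ is nilpotent, then $\exp\xi\in H$
acts on $T$ by $\exp(\xi_T)$, and $\exp(\xi_T)-1$ is $\xi_T$ times an
invertible operator. Thus, for nilpotent $\xi$,
\begin{equation}\label{exp}
\xi\in\mathfrak a\iff\exp\xi\text{ fixes }\Lambda.
\end{equation}

Fix an element of $\Sigma$; we must show that the corresponding factor
of $H$ fixes $\Lambda$. After a change of coordinate on $\mathbb P^1$,
this element is the identity. Use the basis of $V_\id$ given by (K3),
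and let
$$
e_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
e_-=\begin{pmatrix}0&0\\1&0\end{pmatrix}
\qquad\text{in }\End(V_\id)\subset R.
$$
The elementary matrices $\exp(te_\pm)$ generate $\SL(V_\id)$. By
\eqref{exp}, it is therefore enough to prove that $e_+$ and $e_-$ lie in
$\mathfrak a$.

\emph{At $0$.} By (K2) and (K3), $I_0$ acts on $V_\sigma$ unipotently if
$\sigma(0)=0$, and through a finite group otherwise. Choose an element
of $I_0$ acting non-trivially on $V_\id$. A suitable power of it acts as
$\exp\xi$, where $\xi$ is nilpotent, $\xi_\id\neq0$, and
$$
\xi\in R_0:=\bigoplus_{\sigma(0)=0}\End(V_\sigma).
$$
By \eqref{exp}, $\xi\in\mathfrak a$.

\emph{At $\infty$.} Let $P_\infty$ act on $R_0$ by conjugation, and
consider $\sigma\in\Sigma$ with $\sigma(0)=0$. If
$\sigma(\infty)\neq\infty$, then $V_\sigma$ is unramified at $\infty$.
Otherwise $\sigma=h_n$ for some $n\in\Fpt$. Then $P_\infty$ acts on
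$V_\sigma$ by the characters $\theta_{\pm\sqrt n}$, hence on
$\End(V_\sigma)$ by
$$
1,\quad1,\quad\theta_{2\sqrt n},\quad\theta_{-2\sqrt n}.
$$
So $R_0$ is a direct sum of eigenspaces. As $p$ is odd, the eigenspaces
of $\theta_2$ and $\theta_{-2}$ are exactly the lines spanned by $e_+$
and by $e_-$.

The stable subspace $\mathfrak a\cap R_0$ contains the components of
$\xi$ in these two eigenspaces. They are not both zero, because the
non-zero nilpotent matrix $\xi_\id$ is not diagonal. Thus $\mathfrak a$
contains one of $e_+$, $e_-$. Conjugating by the antidiagonal element
in (K3), we see that it contains the other as well.
\end{proof}

\subsection{Comparison with Gaussian variables}

By Lemma~\ref{key} and duality, $T_{\pig}=T_H$. Frobenius acts trivially
on this space, since all of $\pi_1(U)$ acts through $H$. Moreover $T$ is
pure of weight $0$, with breaks at most $1/2$. So \eqref{RH} gives
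\begin{equation}\label{corr}
\frac1p\sum_{a\in\Fp}K(\sigma_1\cdot a)\cdots K(\sigma_\kappa\cdot a)
=D(\bsig)+O(p^{-1/2}),\qquad
D(\bsig)=\prod_{\sigma\in\Sigma}
\dim\bigl(V_\sigma^{\otimes\mu_\sigma}\bigr)_{\SL(V_\sigma)},
\end{equation}
the possible point $\infty\in U(\Fp)$ being absorbed in the error term.
We have thus reproved~\cite[Prop.~3.2]{FGKM}.

If some $\mu_\sigma$ is odd, then $D(\bsig)=0$, as one sees from the
action of $-1\in\SL(V_\sigma)$. If every $\mu_\sigma$ equals $2$, then
$D(\bsig)=1$, because the $\SL_2$-invariant bilinear forms on a plane
are the multiples of the determinant. Now let $(\rG_\sigma)$ be
independent standard Gaussian variables indexed by $\PGL_2(\Fp)$. In
both of these cases we have
\begin{equation}\label{match}
D(\bsig)=\Ee(\rG_{\sigma_1}\cdots\rG_{\sigma_\kappa}).
\end{equation}

\begin{proposition}\label{compare}
Let $\beta_1,\dots,\beta_\kappa$ be real functions on $\PGL_2(\Fp)$ such
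that $\sum_\sigma|\beta_i(\sigma)|^\mu\ll Y^{1-\mu/2+\eps}$ for
$1\leq i,\mu\leq\kappa$ and all $\eps>0$. Then
$$
\frac1p\sum_{a\in\Fp}\prod_{i=1}^\kappa
\Bigl(\sum_\sigma\beta_i(\sigma)K(\sigma\cdot a)\Bigr)
=\Ee\prod_{i=1}^\kappa\Bigl(\sum_\sigma\beta_i(\sigma)\rG_\sigma\Bigr)
+O\bigl(p^{-1/2}Y^{\kappa/2+\eps}+Y^{-1+\eps}\bigr).
$$
\end{proposition}

\begin{proof}
Put $\beta=\max_i|\beta_i|$ and expand both sides as sums over $\bsig$.
The error terms in \eqref{corr} contribute
$\ll p^{-1/2}(\sum_\sigma\beta(\sigma))^\kappa
\ll p^{-1/2}Y^{\kappa/2+\eps}$.

Both sides of \eqref{match} are always $O(1)$. They can differ only if
the multiplicities $\mu_1,\dots,\mu_\nu$ of $\bsig$ are all even and not
all $2$, which forces $\nu\leq\kappa/2-1$. There are $O(1)$ patterns of
equalities among the $\sigma_i$, and each pattern of this kind
contributes
\[
\ll\prod_{j=1}^\nu\sum_\sigma\beta(\sigma)^{\mu_j}
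\ll Y^{\nu-\kappa/2+\eps}\leq Y^{-1+\eps}.\qedhere
\]
\end{proof}

\subsection{End of the proof}

Let $Z(a)=\sum_{0<|n|\leq N}b_nK(an)$. By (K1) and \eqref{size},
$Z(a)\ll Y^{1/2+\eps}$. Hence, by \eqref{eq-dual}, replacing
$E_\star(X,p,a)$ with $Z(a)$ changes the $\kappa$-th moment by
$O(p^{-1/2+\eps}Y^{\kappa/2})$.

Since $2N<p$, the homotheties $h_n$ with $0<|n|\leq N$ are distinct.
Apply Proposition~\ref{compare} with $\beta_i(h_n)=b_n$ for these $n$,
and $\beta_i=0$ elsewhere; its hypothesis is \eqref{size}. The variable
$\sum b_n\rG_{h_n}$ is a centered Gaussian of variance $v$, so
$$
\frac1p\sum_{a\in\Fpt}Z(a)^\kappa=m_\kappa v^{\kappa/2}
+O\bigl(p^{-1/2}Y^{\kappa/2+\eps}+Y^{-1+\eps}\bigr).
$$
Theorem~\ref{th-mom} now follows from \eqref{eq-var} and
$c_{\star,w}\ll Y^\eps$.\qed

\subsection{Proof of Corollary~\ref{cor-clt} and Theorem~\ref{th-clt}}

When $Y=\Phi(p)$, condition \eqref{range} holds with $\delta=1/4$ for
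large $p$. For each fixed $\kappa$, the error term in
Theorem~\ref{th-mom} tends to $0$, and $c_{\star,w}\gg1$. So every
moment of $E_\star/\sqrt{c_{\star,w}}$ tends to the corresponding
Gaussian moment, which proves the corollary. Theorem~\ref{th-clt}
follows because $c_{d,w}\sim\pi^{-2}\|w\|^2(\log\Phi(p))^3$.\qed

\begin{remark}
The behavior at $\infty$ alone does not give independence. The function
$a\mapsto\sum_{y^2=a}e(2y/p)$ comes from a sheaf with the same
characters $\theta_{\pm1}$ of $P_\infty$. Yet the product of its values
at $a$, $4a$ and $9a$ has mean tending to $1$, because
$\sqrt1+\sqrt4=\sqrt9$. For Kloosterman sums, the nilpotent element
$\xi$ rules out such correlations.
\end{remark}

\section{Proof of Theorem~\ref{th-mixed}}

As before, we may replace $E_\star$ with $Z$. We may also restore the
$O(1)$ omitted values of $a\in\Fp$, at a cost
$O(p^{-1}Y^{(\kappa+\lambda)/2+\eps})$. Proposition~\ref{compare}, with
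$\kappa+\lambda$ factors, then replaces the mixed moment of
$(Z(a),Z(\gamma\cdot a))$ by that of the Gaussian vector
$$
\Bigl(\sum_{0<|n|\leq N}b_n\rG_{h_n},\
\sum_{0<|n|\leq N}b_n\rG_{h_n\gamma}\Bigr).
$$
Its variances equal $v$, and its covariance is
$$
\tilde v=\sum_{\substack{0<|m|,|n|\leq N\\ h_m=h_n\gamma}}b_mb_n .
$$
By Wick's formula, its mixed moment is the main term of
Theorem~\ref{th-mixed} with $(v,\tilde v)$ in place of
$(c_{\star,w},\tilde c)$; the index $\nu$ counts the pairs which join
the two coordinates. It remains to show that
$\tilde v=\tilde c+O(Y^{-1/2+\eps})$.

\subsection{The non-diagonal case}

For large $p$, the matrix $\gamma$ is not diagonal modulo $p$. The sum
defining $\tilde v$ is then empty, and $\tilde v=0=\tilde c$.

\subsection{The diagonal case}

The condition $h_m=h_n\gamma$ means $m\gamma_2\equiv n\gamma_1\bmod p$.
As $N=o(p)$, this congruence is an equality, so
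$(m,n)=(\gamma_1t,\gamma_2t)$ for an integer $t$. Put $u=\gamma_1$ and
$u'=|\gamma_2|$, and let $\eta$ be the sign of $\gamma_2$. Grouping $t$
with $-t$ and using \eqref{size}, we obtain
$$
\tilde v=\frac1Y\sum_{t\geq1}\tau(ut)\tau(u't)
\varphi\Bigl(\frac tY\Bigr)+O(p^{-1}),\qquad
\varphi(y)=\frac{W_0(uy)W_0(u'y)+\eta W_1(uy)W_1(u'y)}2 .
$$
By \eqref{planch}, $\hat\varphi(1)=\int_\Rr w(\gamma_1t)w(\gamma_2t)\,dt$;
both sides vanish if $\eta=-1$.

The associated Dirichlet series is computed in the same way as
in~\cite{FGKM}. If $q^\alpha\|uu'$, its Euler factor at $q$ is
$F_\alpha=\sum_{i\geq0}\tau(q^i)\tau(q^{i+\alpha})q^{-is}$. For
$\alpha\geq1$, (A) gives
$F_\alpha=\tau(q^\alpha)F_0-\tau(q^{\alpha-1})q^{-s}F_1$. Taking
$\alpha=1$ shows that $F_1=\tau(q)F_0/(1+q^{-s})$, and therefore
$$
\sum_{t\geq1}\frac{\tau(ut)\tau(u't)}{t^s}
=F(s)\prod_{q^\alpha\|uu'}
\Bigl(\tau(q^\alpha)-\frac{\tau(q)\tau(q^{\alpha-1})}{q^s+1}\Bigr).
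$$
The finite product is holomorphic and bounded for $\Re s\geq1/2$. The
contour shift in \eqref{contour} now gives
$\tilde v=\tilde c+O(Y^{-1/2+\eps})$, where $\tilde c$ is the residue at
$s=1$. At that point, the finite product times $\hat\varphi(1)$ equals
$r_\gamma\|w\|^2$, so $\tilde c$ has the stated form.

\smallskip
In both cases $\tilde c/c_{\star,w}\to r_\gamma$ as $Y\to\infty$. The
last assertion of the theorem follows by the method of moments.\qed

\begin{thebibliography}{99}

\bibitem{Bl} V. Blomer, \emph{The average value of divisor sums in
arithmetic progressions}, Q. J. Math. 59 (2008), 275--286.

\bibitem{De74} P. Deligne, \emph{La conjecture de Weil, I}, Publ. Math.
IH\'ES 43 (1974), 273--307.

\bibitem{De77} P. Deligne, \emph{Applications de la formule des traces
aux sommes trigonom\'etriques}, in Cohomologie \'etale (SGA $4\frac12$),
Lecture Notes in Math. 569, Springer, 1977.

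\bibitem{De80} P. Deligne, \emph{La conjecture de Weil, II}, Publ. Math.
IH\'ES 52 (1980), 137--252.

\bibitem{Eb} H. Ebadi, \emph{The Riemann Hypothesis for $L$-functions of
linearly constrained Kloosterman families: Frobenius polynomials and
intersection cohomology}, preprint (2026), arXiv:2611.30138.

\bibitem{FGKM} \'E. Fouvry, S. Ganguly, E. Kowalski and Ph. Michel,
\emph{Gaussian distribution for the divisor function and Hecke
eigenvalues in arithmetic progressions}, Comment. Math. Helv. 89 (2014),
979--1014. Statement numbers refer to arXiv:1301.0214.

\bibitem{FKM} \'E. Fouvry, E. Kowalski and Ph. Michel, \emph{A study in
sums of products}, Philos. Trans. Roy. Soc. A 373 (2015);
arXiv:1405.2293.

\bibitem{FW} L. Fu and D. Wan, \emph{Functional equations of
$L$-functions for symmetric products of the Kloosterman sheaf}, Trans.
Amer. Math. Soc. 362 (2010). Statement numbers refer to arXiv:0812.4994.

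\bibitem{Iw} H. Iwaniec, \emph{Topics in classical automorphic forms},
Grad. Stud. Math. 17, Amer. Math. Soc., 1997.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory},
Colloq. Publ. 53, Amer. Math. Soc., 2004.

\bibitem{Ka88} N. M. Katz, \emph{Gauss sums, Kloosterman sums, and
monodromy groups}, Ann. of Math. Stud. 116, Princeton Univ. Press, 1988.

\bibitem{Ka90} N. M. Katz, \emph{Exponential sums and differential
equations}, Ann. of Math. Stud. 124, Princeton Univ. Press, 1990.

\bibitem{KR} E. Kowalski and G. Ricotta, \emph{Fourier coefficients of
$GL(N)$ automorphic forms in arithmetic progressions}, Geom. Funct.
Anal. 24 (2014); arXiv:1310.5223.

\bibitem{LZ} Y.-K. Lau and L. Zhao, \emph{On a variance of Hecke
eigenvalues in arithmetic progressions}, J. Number Theory 132 (2012),
869--887.

\bibitem{LY} S. Lester and N. Yesha, \emph{On the distribution of the
divisor function and Hecke eigenvalues}, Israel J. Math. 212 (2016);
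arXiv:1404.1579.

\bibitem{Mi} Ph. Michel, \emph{Autour de la conjecture de Sato--Tate
pour les sommes de Kloosterman, I}, Invent. Math. 121 (1995), 61--78.

\bibitem{Ng} D. T. Nguyen, \emph{Variance of the $k$-fold divisor
function in arithmetic progressions for individual modulus}, Acta
Arith.; arXiv:2205.02354.

\end{thebibliography}

\end{document}
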